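\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathsf{C}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Fin}{\mathsf{FinProb}}
\newcommand{\LP}{\mathsf{LProb}}
\newcommand{\HP}{\mathsf{HProb}}
\newcommand{\MP}{\mathsf{MProb}}
\newcommand{\COrd}{\mathsf{COrdCMon}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Universal Entropy without Integral Closedness]{Universal Entropy of Countable Probability Spaces without Integral Closedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li characterized the Shannon entropy $H_1$ on the category $\LP_\rho$ of
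$\rho$-th-power-summable distributions ($0<\rho<1$) as the universal
monotone, additive and subadditive function into an integrally closed
ordered commutative monoid. We remove both integral closedness and
monotonicity: every additive and subadditive function $H$ into a
cancellative ordered commutative monoid satisfies $H(P)\ge H(Q)$ whenever
$H_1(P)>H_1(Q)$. This determines the universal cancellative entropy of
$\LP_\rho$, and we show that it is trivial for $\rho\ge1$. On the category
of all finite-entropy distributions the implication is false, even for
monotone $H$. We determine the universal cancellative entropy there as
well. It involves a second comparison, between the tails of the
self-information $\iota$, and a distribution lies below every distribution
of larger Shannon entropy if and only if $\iota\log\iota$ is integrable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

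Let $\C$ be a category of discrete probability spaces and
measure-preserving maps, and let $\W$ be an ordered commutative monoid. In
the framework of Li \cite{li}, an entropy is a monoidal natural
transformation from the under category functor $-/\C$ to the constant
functor $\Delta_{\W}$. Concretely, it assigns to each random variable $X$
an element $H(X)\in\W$, depending only on the distribution of $X$ up to
relabeling, subject to \emph{monotonicity}
\begin{equation}
H(X)\ge H(f(X)),\label{eq:mon}
\end{equation}
\emph{additivity}
\begin{equation}
H(X)+H(Y)=H(X,Y)\quad\text{for independent }X,Y,\label{eq:add}
\end{equation}
and \emph{subadditivity}
\begin{equation}
H(X)+H(Y)\ge H(X,Y).\label{eq:sub}
\end{equation}

The main theorem of \cite{li} states that the Shannon entropy $H_1$ is
universal on $\LP_\rho$ ($0<\rho<1$), the category of distributions with
$\sum_xP(x)^\rho<\infty$, provided that $\W$ is \emph{integrally closed}:
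$nx+a\ge ny+b$ for all $n\in\N$ implies $x\ge y$. The same is proved for
the category $\HP$ of distributions with finite Shannon entropy. Integral
closedness is an Archimedean axiom, and it is what permits the passage to
the limit in those proofs. If $\W$ is only \emph{cancellative}
($x+z\ge y+z$ implies $x\ge y$), the universal entropy is found in
\cite{li} for finite distributions. For $\LP_\rho$ it is left
undetermined, and is described as apparently intractable.

We determine it for every $\rho>0$ and for $\HP$. The first result is the
following (Theorem \ref{thm:lprob}).

\medskip
\textit{If $0<\rho<1$ and $\W$ is cancellative, then every
$H:\LP_\rho\to\W$ satisfying \eqref{eq:add} and \eqref{eq:sub} obeys}
\begin{equation}
H_1(P)>H_1(Q)\;\Longrightarrow\;H(P)\ge H(Q).\label{eq:main}
\end{equation}
\textit{The universal cancellative entropy is the monoid of distributions
ordered by strict comparison of their Shannon entropies.}
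\medskip

Thus the axioms force the Shannon ordering with no limiting principle at
all, and monotonicity is a consequence of the other two axioms. The
theorem of \cite{li} follows quickly (Corollary \ref{cor:ic}).
Cancellativity cannot be dropped (Section \ref{subsec:noncancel}).

One would like \eqref{eq:main} to hold wherever $H_1$ is finite. This
turns out to be false, and our second result says exactly what holds
instead (Theorem \ref{thm:hprob}). Write $\iota_P=-\log P(X)$ for
$X\sim P$, and $L_P=\lceil\iota_P\rceil$.

\medskip
\textit{For non-isomorphic $P,Q\in\HP$, we have $H(P)\ge H(Q)$ for every
cancellative entropy $H$ on $\HP$ if and only if}
\[
H_1(P)>H_1(Q)\qquad\textit{and}\qquad
\sup_\varphi\big(\E\varphi(L_Q)-\E\varphi(L_P)\big)<\infty,
\]
\textit{where $\varphi$ ranges over the bounded nondecreasing functions on
$\mathbb{Z}_{\ge0}$ with $\varphi(0)=\varphi(1)=0$ and
$\varphi(a+b)\le\varphi(a)+\varphi(b)+a+b$.}
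\medskip

For a given $Q$, the second condition holds for all $P$ exactly when
$\iota_Q\log\iota_Q$ is integrable. In particular, some distributions of
finite Shannon entropy lie below no finite distribution. This is an
endpoint phenomenon: on the category $\MP_p$ of distributions with
$\E\iota_P^p<\infty$, every cancellative entropy satisfies
\eqref{eq:main} as soon as $p>1$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\textbf{Category} & \textbf{Universal order ($P\not\cong Q$)} & \textbf{Reference}\\
\hline
$\Fin$ & $H_1(P)>H_1(Q)$ and $H_0(P)\ge H_0(Q)$ & \cite{li}\\
$\LP_\rho$, $0<\rho<1$ & $H_1(P)>H_1(Q)$ & Theorem \ref{thm:lprob}\\
$\MP_p$, $p>1$ & $H_1(P)>H_1(Q)$ & Theorem \ref{thm:hprob}\\
$\HP=\MP_1$ & $H_1(P)>H_1(Q)$ and the tail condition & Theorem \ref{thm:hprob}\\
$\LP_\rho$, $\rho\ge1$ & all distributions are equivalent & Theorem \ref{thm:lprob}\\
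\hline
\end{tabular}
\medskip
\caption{Universal cancellative entropies. Here $H_0$ is the logarithm of the support size.}
\end{table}

\subsection{Previous Works}

Acz\'el, Forte and Ng \cite{afn} showed that the additive and subadditive
real functions of finite distributions are the nonnegative combinations of
$H_0$ and $H_1$. Li, Chen and Asoodeh \cite{lca} recently reached the same
conclusion, again for real functions of finite distributions, under
monotonicity, additivity and variants of subadditivity. Baez, Fritz and
Leinster \cite{bfl} gave a categorical characterization of information
loss. The passage from an ordered monoid to its cancellative reflection
was studied by Fritz \cite{fritz}, who interprets it as allowing catalysts.

The closest results to ours, besides \cite{li}, concern exact catalysis
with correlations. M\"uller and Pastena \cite{mp} proved that $H_0$ and
$H_1$ govern such transformations of finite distributions. Their theorem
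underlies the finite case in \cite{li}, and we use it too. Wilming
\cite{wil21,wil22} proved that one catalyst and a permutation suffice,
settling a conjecture from \cite{boes}. These results are for finite
supports. Aubrun and Nechita \cite{an} treat infinite supports, for
approximate catalysis without correlations. We are not aware of an earlier
exact comparison theorem for infinite supports.

Using the internal state of a coding procedure as a catalyst is an idea
from \cite{duan,ss,wil21}, where the procedure works on blocks of a fixed
length. Our catalyst is instead the stationary content of a
last-come-first-served queue. The product form of that stationary
distribution is classical \cite{fakinos,nunez}, and we verify the instance
we need. The coupling in Lemma \ref{lem:tailstring} is the usual interval
construction (cf.\ \cite{hanhoshi}). Subadditive functions arise in Lemma
\ref{lem:flowexists} as dual variables, much as in integer programming
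\cite{gj}. The infinite product in Corollary \ref{cor:ic} is taken from
\cite{li}.

\section{Preliminaries}\label{sec:pre}

Logarithms are to the base $2$, $\N=\{1,2,\ldots\}$, and $h_b$ is the
binary entropy function. A distribution is a probability mass function on
a finite or countable set, identified with its restriction to its support.
We write $P\cong Q$ if $P,Q$ agree up to relabeling, and $P\otimes Q$ for
the product distribution. We often write a random variable in place of its
distribution.

Throughout, $\C$ denotes one of $\LP_\rho$ ($\rho>0$) and $\MP_p$
($p\ge1$). These categories contain the category $\Fin$ of finite
distributions, and are closed under products and images. For $\rho\ge1$,
$\LP_\rho$ contains all distributions. For $\rho<1$ we have
$\LP_\rho\subseteq\MP_p\subseteq\HP$, because
$\sum_xP(x)^\rho=\E\,2^{(1-\rho)\iota_P}$.

\begin{defn}
Let $\W$ be an ordered commutative monoid. A \emph{weak entropy} is a
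function $H:\C\to\W$ that is constant on isomorphism classes, sends the
one-point distribution to $0$, and satisfies \eqref{eq:add} and
\eqref{eq:sub} whenever the distribution of $(X,Y)$ is in $\C$. It is an
\emph{entropy} if it also satisfies \eqref{eq:mon}. We call $H$
\emph{cancellative} if $\W$ belongs to the category $\COrd$ of
cancellative ordered commutative monoids.
\end{defn}

Entropies in this sense are the baseless entropies of
\cite[Section 5]{li}. They correspond to the monoidal natural
transformations $-/\C\Rightarrow\Delta_{\W}$, by evaluating $H$ at the
distribution of a random variable. For a category $\mathsf{V}$ of ordered
commutative monoids, the \emph{universal $\mathsf{V}$-entropy} is the
entropy with codomain in $\mathsf{V}$ through which every other such
entropy factors by a unique order-preserving homomorphism.

A cancellative weak entropy is nonnegative, since
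$H(X)=H(X,X)\le2H(X)$. For sequences in its codomain, we write
$x_n\lesssim y_n$ if there are $S_n\in\Fin$ with $H_1(S_n)\to0$ and
\[
x_n\le y_n+H(S_n)\qquad\text{for all large }n.
\]
This relation is transitive and compatible with addition, and common
summands can be cancelled from it.

For $P,Q\in\HP$, write $P\succsim_1Q$ if $P\cong Q$ or $H_1(P)>H_1(Q)$.

\begin{lem}\label{lem:target}
If $P\otimes R\cong Q\otimes R$, or if $P^{\otimes n}\cong Q^{\otimes n}$
for some $n\in\N$, then $P\cong Q$. If $\C\subseteq\HP$, the isomorphism
classes of $\C$ form a cancellative ordered commutative monoid
$(\C,\succsim_1)$ under $\otimes$, and the quotient map
$\C\to(\C,\succsim_1)$ is an entropy.
\end{lem}

\begin{proof}
The Laplace transform $s\mapsto\E\,2^{-s\iota_P}$ ($s\ge0$) is positive
and multiplicative under $\otimes$. It determines the law of $\iota_P$,
and hence $P$ up to isomorphism. This proves the first assertion, which
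together with the additivity of $H_1$ gives the claim about the monoid.
Finally, when the entropies are finite, $H_1(f(X))<H_1(X)$ unless $f$ is
injective on the support, and $H_1(X,Y)<H_1(X)+H_1(Y)$ unless $X,Y$ are
independent.
\end{proof}

We need one standard estimate. If $r$ is positive on the support of $X$
and $\sum_xr(x)\le1$, then
\[
\PP\big(\iota_X>-\log r(X)+t\big)\le\sum_x2^{-t}r(x)\le2^{-t}.
\]
Taking $r$ to be the product of two marginals shows that any jointly
distributed $X,Y$ satisfy
\begin{equation}
L_{(X,Y)}\le L_X+L_Y+G,\qquad
G\in\mathbb{Z}_{\ge0},\quad\PP(G>k)\le2^{-k}.\label{eq:excess}
\end{equation}
Hence $\MP_p$ is closed under joint distributions. Taking
$r(s)=\frac12(2d)^{-|s|}$ shows that a random string $s$ over $d$ letters
is in $\MP_p$ whenever its length $|s|$ has a finite $p$-th moment.

Our starting point is the following theorem. Recall that a finite
probability vector $A$ \emph{majorizes} $B$ if $B$ is a convex combination
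of permutations of $A$, after padding with zeros.

\begin{thm}[{\cite[Theorem 1]{mp}}]\label{thm:mp}
If $P,Q\in\Fin$ satisfy $H_0(P)\ge H_0(Q)$ and $H_1(P)>H_1(Q)$, then there
is a finite joint distribution $R_{123}$, with marginals $R_1,R_2,R_3$,
such that $Q\otimes R_1\otimes R_2\otimes R_3$ majorizes
$P\otimes R_{123}$.
\end{thm}

The next lemma is proved for entropies in \cite[Section 6]{li}. We include
a proof to show that monotonicity is not needed.

\begin{lem}\label{lem:finite01}
For $P,Q$ as in Theorem \ref{thm:mp}, every cancellative weak entropy
satisfies $H(P)\ge H(Q)$.
\end{lem}

\begin{proof}
If $A$ majorizes $B$, take $X\sim A$ and an independent random permutation
$\sigma$ with $\sigma(X)\sim B$. Since $(X,\sigma)$ and
$(\sigma(X),\sigma)$ determine each other,
$H(A)+H(\sigma)\le H(B)+H(\sigma)$, so $H(A)\le H(B)$. Therefore
\[
H(Q)+\sum_iH(R_i)\le H(P)+H(R_{123})\le H(P)+\sum_iH(R_i),
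\]
and we cancel the sum.
\end{proof}

\section{A Stack as a Catalyst}\label{sec:stack}

In this section, $\C\subseteq\HP$ and $H$ is a cancellative weak entropy
on $\C$. Let $\ell(z)$ be the number of binary digits of an integer
$z\ge0$, with $\ell(0)=0$. We show that a random integer with less than
one digit on average is bounded by a variable with seven values. The idea
is to push the integer onto a stack, and to remove one digit from the top
of the stack.

\begin{lem}\label{lem:stack}
Let $Z$ be a nonnegative integer random variable with distribution in $\C$
and $\lambda:=\E\ell(Z)<1$. Put $q=\PP(Z=0)\ge1-\lambda$ and
\[
m(y)=\frac1q\sum_{k\ge1}\PP\big(\lfloor Z/2^k\rfloor=y\big),\qquad y\in\N.
\]
Assume that $\sum_ym(y)^\rho<1$ if $\C=\LP_\rho$, and that
$\E\ell(Z)^{p+1}<\infty$ if $\C=\MP_p$. Then $H(Z)\le H(Y)$ for a random
variable $Y$ with at most seven values and
$H_1(Y)\le h_b(\lambda)+\lambda\log6$.
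\end{lem}

\begin{proof}
We have
\[
\theta:=\sum_ym(y)=\frac1q\sum_{k\ge1}\PP(\ell(Z)>k)=1-\frac{1-\lambda}{q}<1.
\]
Let $R$ be a random finite sequence of positive integers (a stack),
independent of $Z$, with distribution
\[
\pi(y_1,\ldots,y_k)=(1-\theta)\,m(y_1)\cdots m(y_k),\qquad k\ge0.
\]
We first check that $\pi\in\C$. For $\LP_\rho$, the sum of the $\rho$-th
powers is $(1-\theta)^\rho\sum_k(\sum_ym(y)^\rho)^k<\infty$. For $\MP_p$,
we have $\sum_ym(y)\ell(y)^p\le q^{-1}\E\ell(Z)^{p+1}<\infty$. The stack
has a geometric number of i.i.d.\ entries. When it is written in binary
with separators, its length therefore has a finite $p$-th moment.

Form $\tilde R$ by appending $Z$ to $R$ if $Z\ne0$, and put $\tilde R=R$
otherwise. If $\tilde R$ is empty, let $R'$ be empty and $Y=*$. Otherwise
let $y$ be the last entry of $\tilde R$. Obtain $R'$ by deleting this
entry if $y=1$, and by replacing it with $\lfloor y/2\rfloor$ if $y\ge2$.
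Let $Y$ record whether $Z=0$, and which of the following holds: $y=1$; $y$
is even; $y\ge3$ is odd. From $(Y,R')$ we recover $\tilde R$, and then
$(Z,R)$. So the pairs $(Z,R)$ and $(Y,R')$ determine each other.

We claim that $R'\sim\pi$. Set
\[
g(y)=\PP(Z=y)+q\,m(y)=\sum_{k\ge0}\PP\big(\lfloor Z/2^k\rfloor=y\big).
\]
Then $g(1)=1-q$ and $g(2y)+g(2y+1)=q\,m(y)$. For any stack $r$ we have
$\PP(\tilde R=(r,y))=\pi(r)g(y)$, and
$\PP(\tilde R=\emptyset)=q\pi(\emptyset)=1-\lambda$. Consequently
\begin{align*}
\PP(R'=(r,y))&=\pi(r)\big(g(2y)+g(2y+1)\big)+\pi(r,y)g(1)=\pi(r,y),\\
\PP(R'=\emptyset)&=q\pi(\emptyset)+\pi(\emptyset)g(1)=\pi(\emptyset).
\end{align*}
It follows that $H(Z)+H(\pi)=H(Y,R')\le H(Y)+H(\pi)$, and we cancel
$H(\pi)$. The bound on $H_1(Y)$ holds because $\PP(Y\ne*)=\lambda$.
\end{proof}

As a first application, we remove the Hartley entropy from Lemma
\ref{lem:finite01}.

\begin{lem}\label{lem:finite}
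If $P,Q\in\Fin$ and $H_1(P)>H_1(Q)$, then $H(P)\ge H(Q)$.
\end{lem}

\begin{proof}
Let $M=7|\mathrm{supp}(Q)|$. Let $Z$ take each of the values $1,\ldots,M$
with probability $\delta>0$, and the value $0$ otherwise. In Lemma
\ref{lem:stack}, $m$ is supported in $\{1,\ldots,M\}$, and both $m$ and
$\lambda$ tend to $0$ as $\delta\to0$. For small $\delta$ we thus get
$H(Z)\le H(Y)$, where $Y$ has at most seven values and
$H_1(Y)<H_1(P)-H_1(Q)$. Lemma \ref{lem:finite01} applies to $P\otimes Z$
and $Q\otimes Y$, and gives
\[
H(P)+H(Z)\ge H(Q)+H(Y)\ge H(Q)+H(Z).\qedhere
\]
\end{proof}

Next we reduce the comparison of two distributions to a comparison of
their tails. Given $P$, fix finite sets $A_n$ increasing to its support.
For $X\sim P$, let $T_n^P=X$ if $X\notin A_n$, and let $T_n^P=*$ (a new
symbol) otherwise.

\begin{lem}\label{lem:tails}
Let $P,Q\in\C$ with $H_1(P)>H_1(Q)$. If $S\in\Fin$ has
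$H_1(S)<H_1(P)-H_1(Q)$, then for all large $n$,
\begin{equation}
H(Q)+H(S)+H(T_n^P)\le H(P)+H(T_n^Q).\label{eq:tails}
\end{equation}
In particular, $H(T_n^Q)\lesssim H(T_n^P)$ implies $H(P)\ge H(Q)$.
\end{lem}

\begin{proof}
For $X\sim Q$, let $V_n'=X$ if $T_n^Q=*$, and $V_n'=*$ otherwise. Then
$V_n'$ is finite, $H_1(V_n')\to H_1(Q)$, and $X$ and $(V_n',T_n^Q)$
determine each other. So
\[
H(Q)\le H(V_n')+H(T_n^Q).
\]

For $P$, let $V_n\sim P(\,\cdot\mid A_n)$ be independent of $T_n^P$, so
that $H_1(V_n)\to H_1(P)$. Put $(X_n,D_n)=(V_n,*)$ if $T_n^P=*$, and
$(X_n,D_n)=(T_n^P,V_n)$ otherwise. Then $X_n\sim P$, and $(X_n,D_n)$ and
$(V_n,T_n^P)$ determine each other. So
\[
H(V_n)+H(T_n^P)\le H(P)+H(D_n).
\]

The variable $D_n$ is finite, and
$H_1(D_n)=h_b(\delta_n)+\delta_nH_1(V_n)\to0$, where $\delta_n=1-P(A_n)$.
For large $n$, Lemma \ref{lem:finite} therefore gives
\[
H(V_n')+H(D_n)+H(S)\le H(V_n).
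\]
Adding the three inequalities and cancelling proves \eqref{eq:tails}.

For the last assertion, choose $S$ with $H_1(S)>0$. Lemma \ref{lem:finite}
and the assumption give $H(T_n^Q)\le H(T_n^P)+H(S)$ for large $n$.
Substitute this in \eqref{eq:tails} and cancel.
\end{proof}

\section{Universal Cancellative Entropy for $\rho$-th-Power-Summable Distributions}

We can now determine the universal $\COrd$-entropy of $\LP_\rho$ for all
$\rho>0$. The remaining case $\LP_0=\Fin$ is in \cite{li}.

\begin{thm}\label{thm:lprob}
Let $H$ be a cancellative weak entropy on $\LP_\rho$.
\begin{enumerate}
\item If $0<\rho<1$, then $P\succsim_1Q$ implies $H(P)\ge H(Q)$. Hence $H$
is an entropy, and the universal $\COrd$-entropy is the quotient map
$\LP_\rho\to(\LP_\rho,\succsim_1)$.
\item If $\rho\ge1$, then $H=0$. Hence the universal $\COrd$-entropy is
$\LP_\rho\to\{0\}$.
\end{enumerate}
\end{thm}

\begin{proof}
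(1) Suppose that $H_1(P)>H_1(Q)$. Label the points of $Q$ by $1,2,\ldots$
in order of nonincreasing probability, extending by zeros if $Q$ is
finite. For $X\sim Q$ take $T_n^Q=X\one\{X>n\}$, with $0$ in the role of
$*$. Let $\lambda_n,q_n,m_n$ be the quantities in Lemma \ref{lem:stack}
for $Z=T_n^Q$. Since $Q(x)\le1/x$, we have $\ell(X)\le1+\iota_Q$, which is
integrable. So $\lambda_n\to0$ and $q_n\to1$. Moreover,
\begin{equation}
q_n^\rho\sum_{y\ge1}m_n(y)^\rho\le
\sum_{k\ge1}\sum_{y\ge1}\PP\big(\lfloor X/2^k\rfloor=y,\;X>n\big)^\rho.
\label{eq:dom}
\end{equation}
Each term on the right tends to $0$, and is at most $(2^kQ(2^ky))^\rho$.
As $Q$ is nonincreasing, $\sum_yQ(2^ky)^\rho\le2^{-k}\sum_xQ(x)^\rho$, so
\[
\sum_{k\ge1}\sum_{y\ge1}\big(2^kQ(2^ky)\big)^\rho
\le\sum_{k\ge1}2^{-k(1-\rho)}\sum_xQ(x)^\rho<\infty.
\]
By dominated convergence, \eqref{eq:dom} tends to $0$. Thus Lemma
\ref{lem:stack} applies for large $n$, and gives
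$H(T_n^Q)\lesssim0\le H(T_n^P)$. Lemma \ref{lem:tails} yields
$H(P)\ge H(Q)$.

We have shown that $H$ induces an order-preserving homomorphism on
$(\LP_\rho,\succsim_1)$. It is unique since the quotient map is
surjective, and the quotient map is an entropy by Lemma \ref{lem:target}.

(2) Fix any $P$. Consider the Galton--Watson tree in which each vertex has
zero or two children with equal probabilities, and label its internal
vertices independently according to $P$. The tree is critical, so it is
almost surely finite, and its distribution $R$ is discrete. Let $T$ be the
tree conditioned on the root being internal, so that
$T\cong P\otimes R\otimes R$. Let $\bullet$ be the one-vertex tree.

Using a fair coin $J$ independent of $T$, set $(R_1,R_2)=(T,\bullet)$ or
$(\bullet,T)$. Both $R_1$ and $R_2$ have distribution $R$, and $(R_1,R_2)$
and $(J,T)$ determine each other. Therefore
\[
H(J)+H(P)+2H(R)=H(R_1,R_2)\le2H(R).
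\]
Cancellation and nonnegativity give $H(P)=0$.
\end{proof}

The strict inequality in \eqref{eq:main} is necessary, since
non-isomorphic distributions with the same Shannon entropy are
incomparable under $\succsim_1$.

\section{Universal Cancellative Entropy for Distributions with Finite Entropy}\label{sec:hprob}

Let $\Phi$ be the set of bounded nondecreasing functions
$\varphi:\mathbb{Z}_{\ge0}\to[0,\infty)$ with $\varphi(0)=\varphi(1)=0$ and
\[
\varphi(a+b)\le\varphi(a)+\varphi(b)+a+b\qquad\text{for all }a,b.
\]
For $P,Q\in\HP$, define
\[
K(Q,P)=\sup_{\varphi\in\Phi}\big(\E\varphi(L_Q)-\E\varphi(L_P)\big)\in[0,\infty].
\]
Write $P\succsim_\Phi Q$ if $P\cong Q$, or if $H_1(P)>H_1(Q)$ and
$K(Q,P)<\infty$. The next theorem is proved at the end of this section.

\begin{thm}\label{thm:hprob}
\leavevmode
\begin{enumerate}
\item The universal $\COrd$-entropy of $\HP$ is the quotient map
$\HP\to(\HP,\succsim_\Phi)$.
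\item For $p>1$, the universal $\COrd$-entropy of $\MP_p$ is the quotient
map $\MP_p\to(\MP_p,\succsim_1)$.
\end{enumerate}
\end{thm}

Induction shows that every $\varphi\in\Phi$ satisfies
$\varphi(2^k)\le k2^k$. By monotonicity,
\begin{equation}
\varphi(l)\le2l(1+\log l)\le2l^2,\qquad l\in\N.\label{eq:growth}
\end{equation}
This growth rate determines where \eqref{eq:main} fails. We use the
convention $0\log0=0$.

\begin{cor}\label{cor:llogl}
For $Q\in\HP$, the following are equivalent:
\begin{enumerate}
\item $\E[L_Q\log L_Q]<\infty$.
\item $H(P)\ge H(Q)$ for every cancellative entropy $H$ on $\HP$ and every
$P\in\HP$ with $H_1(P)>H_1(Q)$.
\item $P\succsim_\Phi Q$ for some $P\in\Fin$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:growth}, (1) gives $K(Q,P)<\infty$ for all $P$, and Theorem
\ref{thm:hprob} gives (2). Applying (2) to the universal entropy gives
(3). If (3) holds, then $\sup_\varphi\E\varphi(L_Q)<\infty$ by
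\eqref{eq:growth} applied to $L_P$. For $a,b\in\N$ we have
\[
(a+b)\log(a+b)-a\log a-b\log b=(a+b)\,h_b\Big(\frac{a}{a+b}\Big)\le a+b,
\]
so $l\mapsto\min\{l\log l,t\}$ belongs to $\Phi$ for every $t>0$. Letting
$t\to\infty$ gives (1).
\end{proof}

For example, $Q(x)\propto1/(x(\log x)^2(\log\log x)^2)$, $x\ge4$, has
finite Shannon entropy and fails these conditions.

\subsection{The Tail Condition Defines an Entropy}

\begin{lem}\label{lem:necessary}
The isomorphism classes of $\HP$ form a cancellative ordered commutative
monoid $(\HP,\succsim_\Phi)$, and the quotient map is an entropy.
\end{lem}

\begin{proof}
Let $X,Y$ have finite entropy, and let $\varphi\in\Phi$. If $X,Y$ are
independent, then $\max\{L_X,L_Y\}\le L_{(X,Y)}\le L_X+L_Y$. By
\eqref{eq:growth}, $\varphi(\min\{L_X,L_Y\})\le2L_XL_Y$. Hence
\[
-2L_XL_Y\le\varphi(L_{(X,Y)})-\varphi(L_X)-\varphi(L_Y)\le L_X+L_Y.
\]
Both bounds are integrable and do not involve $\varphi$. Thus
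$\E\varphi(L_P)$ is additive under $\otimes$ up to an error bounded
uniformly on $\Phi$. In particular, $K(Q\otimes R,P\otimes R)$ is finite
if and only if $K(Q,P)$ is. Since $K$ obeys the triangle inequality, Lemma
\ref{lem:target} shows that $\succsim_\Phi$ is a partial order that is
compatible with $\otimes$ and cancellative.

For arbitrary $X,Y$, \eqref{eq:excess} and \eqref{eq:growth} give
\[
\varphi(L_{(X,Y)})\le\varphi(L_X)+\varphi(L_Y)+2(L_X+L_Y)+2G^2+G,
\]
so $K(P_{X,Y},P_X\otimes P_Y)<\infty$. Also $L_{f(X)}\le L_X$, so
$K(P_{f(X)},P_X)=0$. Together with Lemma \ref{lem:target}, these facts
give subadditivity and monotonicity.
\end{proof}

\subsection{Random Strings}

In this subsection and the next, $H$ is a cancellative entropy on $\MP_p$,
$p\ge1$. We will replace the tail of a distribution by a uniformly random
string of random length.

Call a sequence $D_n$ of nonnegative integer random variables
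\emph{negligible} if $\E\ell(D_n)^{p+1}<\infty$ for each $n$, and
$\E\ell(D_n)\to0$. Then $D_n\in\MP_p$, and Lemma \ref{lem:stack} gives
$H(D_n)\lesssim0$. Since $\MP_p$ is closed under joint distributions,
monotonicity and subadditivity show that, for $U_n\in\MP_p$ and negligible
$D_n$,
\begin{equation}
X_n\text{ is a function of }(U_n,D_n)\;\Longrightarrow\;H(X_n)\lesssim H(U_n).
\label{eq:neg}
\end{equation}

For a measure $\mu$ on $\N$, write $\bar\mu(j)=\mu(\{j,j+1,\ldots\})$.
Suppose that $\mu$ has total mass at most $1$ and a finite $p$-th moment.
Draw a length from $\mu$, assigning the remaining probability to length
$0$, and then draw a uniform binary string of that length. Denote the
distribution of this string by $B(\mu)\in\MP_p$, and put
$\beta(\mu)=H(B(\mu))$.

For a measure $w$ on $\N^2$, let $w_1,w_2,w_+$ be its images under
$(a,b)\mapsto a$, $b$, $a+b$ respectively. A sequence of measures on $\N$
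is \emph{small} if each has a finite $p$-th moment and the first moments
tend to $0$. Their total masses are then eventually below $1$.

\begin{lem}\label{lem:strings}
Whenever the terms are defined,
\begin{equation}
\beta(w_+)\le\beta(w_1)+\beta(w_2),\qquad
\beta(\mu+\nu)\le\beta(\mu)+\beta(\nu).\label{eq:concat}
\end{equation}
Moreover, small sequences $\mu_n,\nu_n$ satisfy
\begin{gather}
\bar\mu_n\le\bar\nu_n\text{ for all }n\;\Longrightarrow\;
\beta(\mu_n)\lesssim\beta(\nu_n),\label{eq:prefix}\\
\beta(\mu_n)+\beta(\nu_n)\lesssim\beta(\mu_n+\nu_n).\label{eq:merge}
\end{gather}
\end{lem}

\begin{proof}
Draw $(a,b)$ from $w$, assigning the remaining probability to $(0,0)$.
Given $(a,b)$, draw independent uniform strings of lengths $a$ and $b$.
Their distributions are $B(w_1)$ and $B(w_2)$, and their concatenation has
distribution $B(w_+)$. This proves the first inequality in
\eqref{eq:concat}. For the second, use the same argument with the measure
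that puts mass $\mu(a)$ on $(a,0)$ and mass $\nu(b)$ on $(0,b)$.

For \eqref{eq:prefix}, couple the two lengths so that $L\le L'$. Given
these, draw a uniform string of length $L'$. Its prefix of length $L$ has
distribution $B(\mu_n)$, and is a function of the whole string and $L$.
The integer $L$ is negligible, because $\ell(L)\le L$ and $\ell(L)$ grows
logarithmically in $L$. Now apply \eqref{eq:neg}.

For \eqref{eq:merge}, take independent strings with distributions
$B(\mu_n)$ and $B(\nu_n)$, and lengths $L,L'$. Let $U$ be the longer one,
choosing the first in a tie. If both are empty, let $D=0$. Otherwise let
$D$ be the integer whose binary expansion consists of a $1$, a bit telling
which string was chosen, and then the other string. The two strings are
determined by $(U,D)$. We have $\ell(D)\le2(L+L')$ and
$\ell(D)\le2+\min\{L,L'\}$, and by independence
\[
\E\min\{L,L'\}^{p+1}\le\E(LL')^p=\E L^p\,\E L'^p<\infty.
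\]
So $D$ is negligible, and $\beta(\mu_n)+\beta(\nu_n)\lesssim H(U)$.
Finally, $U\sim B(\eta_n)$, where $\eta_n$ is the law of $\max\{L,L'\}$
restricted to $\N$. Since $\bar\eta_n\le\bar\mu_n+\bar\nu_n$,
\eqref{eq:prefix} completes the proof.
\end{proof}

For $P\in\MP_p$, let $\mu^P$ be the law of $L_P$ restricted to $\N$, and
let $\mu_n^P$ be its restriction to $\{n+1,n+2,\ldots\}$. The sequence
$\mu_n^P$ is small. From now on, we define $T_n^P$ using the sets
$A_n=\{x:P(x)\ge2^{-n}\}$, so that $T_n^P\ne*$ exactly when $L_P>n$.

\begin{lem}\label{lem:tailstring}
$H(T_n^P)\lesssim\beta(\mu_n^P)\lesssim H(T_n^P)$.
\end{lem}

\begin{proof}
Write $\mu=\mu^P$. We couple $T=T_n^P$ with $U\sim B(\mu_n^P)$. On the
event $L_P\le n$, let $U$ be empty. On the event $L_P=l>n$, the variable
$T$ ranges over the points $x$ with $2^{-l}\le P(x)<2^{1-l}$. Partition
$[0,1)$ into half-open intervals $I_x$ of lengths $P(x)/\mu(l)$, one for
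each such $x$. Also partition it into $2^l$ dyadic intervals, indexed by
the strings of length $l$. Let one uniform point of $[0,1)$ select both
$T$ and $U$. Each of $T$ and $U$ determines $l$.

Each $I_x$ has length at least $2^{-l}$, so a dyadic interval meets at
most two of them. Thus $T$ is a function of $U$ and an index
$D\in\{0,1,2\}$ that vanishes when $L_P\le n$. This index is negligible.

Conversely, $I_x$ meets at most $2/\mu(l)+2\le4/\mu(l)$ dyadic intervals.
Thus $U$ is a function of $T$ and an index $D'$ that vanishes when
$L_P\le n$, and satisfies $\ell(D')\le3+\log(1/\mu(l))$ when $L_P=l>n$. By
H\"older's inequality,
\[
\sum_l\mu(l)^{2/3}\le\Big(\sum_ll\mu(l)\Big)^{2/3}\Big(\sum_ll^{-2}\Big)^{1/3}<\infty.
\]
Hence $\sum_l\mu(l)(3+\log(1/\mu(l)))^s<\infty$ for every $s>0$, and $D'$
is negligible. Both assertions follow from \eqref{eq:neg}.
\end{proof}

\subsection{Flows}

By \eqref{eq:concat}, two short strings can be traded for a long one. A
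flow is a plan for making such trades at all lengths simultaneously. Put
\[
e_j(a,b)=\one\{a+b\ge j\}-\one\{a\ge j\}-\one\{b\ge j\}.
\]

\begin{defn}
For $P,Q\in\MP_p$, a \emph{$p$-flow} from $P$ to $Q$ is a nonnegative
measure $w$ on $\N^2$ such that $\sum_{a,b}(a+b)^pw(a,b)<\infty$ and
\begin{equation}
\sum_{a,b}e_j(a,b)\,w(a,b)\ge\bar\mu^Q(j)-\bar\mu^P(j)
\qquad\text{for all }j\ge2.\label{eq:flow}
\end{equation}
\end{defn}

\begin{lem}\label{lem:flow}
If $H_1(P)>H_1(Q)$ and there is a $p$-flow from $P$ to $Q$, then
$H(P)\ge H(Q)$.
\end{lem}

\begin{proof}
Let $w^n$ be the restriction of the flow to $\{a+b>n\}$. Let $\kappa_n$ be
the total mass of $\mu_n^Q+w_1^n+w_2^n$, and let $\nu_n$ put mass
$\kappa_n$ at the single point $n$. Since $\mu^Q$ and $w$ have finite
first moments, $n\kappa_n\to0$. So $w_1^n,w_2^n,w_+^n,\nu_n$ are small.
Also $\beta(\nu_n)\lesssim0$, because $B(\nu_n)$ is finite and has Shannon
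entropy $h_b(\kappa_n)+n\kappa_n\to0$.

For every $j\ge1$,
\[
\bar\mu_n^Q(j)+\bar w_1^n(j)+\bar w_2^n(j)
\le\bar\mu_n^P(j)+\bar w_+^n(j)+\bar\nu_n(j).
\]
Indeed, for $j>n$ the restrictions change none of these tails, and the
inequality is \eqref{eq:flow}. For $j\le n$ the left side is at most
$\kappa_n=\bar\nu_n(j)$. Using \eqref{eq:merge} twice, then
\eqref{eq:prefix}, and then \eqref{eq:concat}, we obtain
\begin{align*}
\beta(\mu_n^Q)+\beta(w_1^n)+\beta(w_2^n)
&\lesssim\beta(\mu_n^Q+w_1^n+w_2^n)\\
&\lesssim\beta(\mu_n^P+w_+^n+\nu_n)\\
&\lesssim\beta(\mu_n^P)+\beta(w_1^n)+\beta(w_2^n).
\end{align*}
Cancelling gives $\beta(\mu_n^Q)\lesssim\beta(\mu_n^P)$. Lemma
\ref{lem:tailstring} turns this into $H(T_n^Q)\lesssim H(T_n^P)$, and
Lemma \ref{lem:tails} applies.
\end{proof}

\begin{lem}\label{lem:flowexists}
Let $P,Q\in\MP_p$. There is a $p$-flow from $P$ to $Q$ if $p=1$ and
$K(Q,P)<\infty$, and also if $p>1$.
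\end{lem}

\begin{proof}
Let $p=1$ and $K:=K(Q,P)<\infty$. For $n\ge2$, consider the finite linear
program
\begin{align*}
\text{maximize}\quad&\sum_{j=2}^nc_j\big(\bar\mu^Q(j)-\bar\mu^P(j)\big)
\quad\text{over }c_2,\ldots,c_n\ge0\\
\text{subject to}\quad&\sum_{j=2}^nc_j\,e_j(a,b)\le a+b\quad(1\le a,b\le n).
\end{align*}
The point $c=0$ is feasible. For any feasible $c$, the function
$\varphi(l)=\sum_jc_j\one\{l\ge j\}$ belongs to $\Phi$. (If $a>n$, then
$\varphi(a+b)=\varphi(a)$, and likewise if $b>n$, so the omitted
constraints are automatic.) The objective equals
$\E\varphi(L_Q)-\E\varphi(L_P)$, which is at most $K$. By linear
programming duality, there is a nonnegative measure $w^{(n)}$ on
$\{1,\ldots,n\}^2$ that satisfies \eqref{eq:flow} for $2\le j\le n$ and
\[
\sum_{a,b}(a+b)\,w^{(n)}(a,b)\le K.
\]
Pass to a pointwise convergent subsequence, with limit $w$. By Fatou's
lemma, $\sum(a+b)w(a,b)\le K$. Each $w^{(n)}$ gives mass at most $K/t$ to
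$\{a+b>t\}$, and $|e_j|\le1$. Therefore \eqref{eq:flow} passes to the
limit for every $j$, and $w$ is a $1$-flow.

Now let $p>1$. For $k\ge0$ put
\[
u_k=\PP(L_Q>2^k),\qquad F_k=\sum_{i\ge k}2^{i-k}u_i.
\]
Since $\sum_i2^{ip}u_i<\infty$, we have
\[
\sum_k2^{kp}F_k=\sum_i2^iu_i\sum_{k\le i}2^{k(p-1)}<\infty.
\]
Let $w$ put mass $F_k-F_{k+1}=u_k+F_{k+1}\ge0$ on $(2^k,2^k)$. It has a
finite $p$-th moment. If $2^k<j\le2^{k+1}$, then $e_j(2^i,2^i)$ equals
$0$, $1$ or $-1$ according as $i<k$, $i=k$ or $i>k$. The left side of
\eqref{eq:flow} is therefore
$(F_k-F_{k+1})-F_{k+1}=u_k\ge\bar\mu^Q(j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hprob}]
The two quotient maps are cancellative entropies, by Lemmas
\ref{lem:necessary} and \ref{lem:target}. Any cancellative entropy induces
a unique homomorphism on the monoid of isomorphism classes. By Lemmas
\ref{lem:flow} and \ref{lem:flowexists}, this homomorphism preserves
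$\succsim_\Phi$ when $p=1$, and preserves $\succsim_1$ when $p>1$.
\end{proof}

\section{Other Categories of Codomains}

\subsection{Ordered Groups and Vector Spaces}

Let $\succsim$ denote $\succsim_\Phi$ on $\HP$, and $\succsim_1$ on
$\LP_\rho$ ($0<\rho<1$) and on $\MP_p$ ($p>1$).

\begin{cor}
On each of these categories, the universal entropy into an ordered abelian
group is $P\mapsto[P]$, with values in the group of formal differences of
isomorphism classes, where $[P]-[Q]\ge0$ if and only if $P\succsim Q$.
This group is order-embedded in its tensor product with $\mathbb{Q}$,
which is the codomain of the universal entropy into an ordered vector
space over $\mathbb{Q}$.
\end{cor}

\begin{proof}
Apply the reflections of \cite{fritz} (recalled in \cite[Section 4]{li})
to Theorems \ref{thm:lprob} and \ref{thm:hprob}. For the embedding, it
suffices that $P^{\otimes n}\succsim Q^{\otimes n}$ implies
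$P\succsim Q$. This follows from Lemma \ref{lem:target} and from the
additivity of $\E\varphi(L_P)$ up to a uniformly bounded error.
\end{proof}

\subsection{Integrally Closed Monoids}

Integrally closed monoids are cancellative \cite[Section 4]{li}. For these
codomains, we recover the characterizations of Shannon entropy in
\cite{li} without assuming monotonicity. This extends the theorem of
Acz\'el, Forte and Ng to all distributions of finite entropy.

\begin{cor}\label{cor:ic}
Let $\C$ be $\LP_\rho$ ($0<\rho<1$) or $\HP$, and let $\W$ be integrally
closed. Every weak entropy $H:\C\to\W$ equals $F\circ H_1$ for a unique
order-preserving homomorphism $F:\mathbb{R}_{\ge0}\to\W$. In particular,
every real-valued weak entropy is a nonnegative multiple of $H_1$.
\end{cor}

\begin{proof}
We first prove \eqref{eq:main}. For $\LP_\rho$ this is Theorem
\ref{thm:lprob}. For $\HP$, let $H_1(P)>H_1(Q)$. By \eqref{eq:tails} and
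nonnegativity, $H(Q)\le H(P)+H(T_n^Q)$ for all large $n$. Choose such
indices $n_i$ so that both $H_1(T_{n_i}^Q)$ and $\PP(T_{n_i}^Q\ne*)$ are
summable. Let $\Omega$ be a sequence of independent variables with the
distributions of the $T_{n_i}^Q$. Almost surely only finitely many of its
entries differ from $*$. So $\Omega$ is discrete, and its Shannon entropy
is finite. Splitting off the first $k$ entries, and using additivity and
nonnegativity, gives $\sum_{i\le k}H(T_{n_i}^Q)\le H(\Omega)$. Hence
$kH(Q)\le kH(P)+H(\Omega)$ for all $k$, and $H(Q)\le H(P)$.

If only $H_1(P)\ge H_1(Q)$, apply \eqref{eq:main} to
$P^{\otimes k}\otimes\mathrm{Bern}(1/2)$ and $Q^{\otimes k}$. Integral
closedness again gives $H(P)\ge H(Q)$. Since $H_1$ is additive and maps
$\C$ onto $\mathbb{R}_{\ge0}$, the factorization follows. Finally, an
order-preserving homomorphism $\mathbb{R}_{\ge0}\to\mathbb{R}$ is linear.
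\end{proof}

\subsection{Cancellativity Cannot Be Dropped}\label{subsec:noncancel}

Let $\W=\{0<a<\infty\}$, where the sum of any two nonzero elements is
$\infty$. Let $H$ send the one-point distribution to $0$, the fair coin to
$a$, and every other distribution to $\infty$. The only images of a fair
coin are a fair coin and the one-point distribution, so $H$ is monotone.
If $X$ or $Y$ is constant, then $H(X,Y)=H(X)+H(Y)$. Otherwise
$H(X)+H(Y)=\infty$, which gives subadditivity. It also gives additivity,
since an independent pair then has at least four values. Thus $H$ is an
entropy on each of our categories. It places a fair coin strictly below
every nondegenerate biased coin, contrary to \eqref{eq:main}.

\section{Conclusion and Discussions}

We have determined the universal entropy into cancellative ordered
commutative monoids, ordered abelian groups and ordered rational vector
spaces, for every $\LP_\rho$ with $\rho>0$ and every $\MP_p$ with
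$p\ge1$. On $\LP_\rho$ with $0<\rho<1$, additivity, subadditivity and
cancellation already force the Shannon ordering. On $\HP$, the integral
closedness assumption of \cite{li} hides a further family of invariants,
which live at the scale $\iota\log\iota$ and are completely described by
$\succsim_\Phi$.

For arbitrary ordered commutative monoids, our theorems can be applied to
the cancellative reflection. They then say that $P\succsim Q$ implies
$H(P)+z\ge H(Q)+z$ for some $z$ in the codomain. We have not found a
closed description of the universal entropy when this catalyst is
forbidden. It would also be interesting to find the universal cancellative
version of the conditional entropy studied in \cite{li}.

\begin{thebibliography}{99}

\bibitem{li} C. T. Li, ``A characterization of entropy as a universal
monoidal natural transformation,'' arXiv:2308.05742, 2023.

\bibitem{afn} J. Acz\'el, B. Forte, and C. T. Ng, ``Why the Shannon and
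Hartley entropies are `natural','' \emph{Adv. Appl. Probab.}, vol. 6,
pp. 131--146, 1974.

\bibitem{lca} C. T. Li, J. Chen, and S. Asoodeh, ``Lossless source coding
with marginal distribution constraint,'' arXiv:2611.07156, 2026.

\bibitem{bfl} J. C. Baez, T. Fritz, and T. Leinster, ``A characterization
of entropy in terms of information loss,'' \emph{Entropy}, vol. 13,
pp. 1945--1957, 2011.

\bibitem{fritz} T. Fritz, ``Resource convertibility and ordered
commutative monoids,'' \emph{Math. Struct. Comput. Sci.}, vol. 27,
pp. 850--938, 2017.

\bibitem{mp} M. P. M\"uller and M. Pastena, ``A generalization of
majorization that characterizes Shannon entropy,'' \emph{IEEE Trans. Inf.
Theory}, vol. 62, pp. 1711--1720, 2016.

\bibitem{wil21} H. Wilming, ``Entropy and reversible catalysis,''
\emph{Phys. Rev. Lett.}, vol. 127, 260402, 2021.

\bibitem{wil22} H. Wilming, ``Correlations in typicality and an
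affirmative solution to the exact catalytic entropy conjecture,''
\emph{Quantum}, vol. 6, 858, 2022.

\bibitem{boes} P. Boes, J. Eisert, R. Gallego, M. P. M\"uller, and
H. Wilming, ``Von Neumann entropy from unitarity,'' \emph{Phys. Rev.
Lett.}, vol. 122, 210402, 2019.

\bibitem{an} G. Aubrun and I. Nechita, ``Stochastic domination for
iterated convolutions and catalytic majorization,'' \emph{Ann. Inst. Henri
Poincar\'e Probab. Stat.}, vol. 45, pp. 611--625, 2009.

\bibitem{duan} R. Duan, Y. Feng, X. Li, and M. Ying, ``Multiple-copy
entanglement transformation and entanglement catalysis,'' \emph{Phys.
Rev. A}, vol. 71, 042319, 2005.

\bibitem{ss} N. Shiraishi and T. Sagawa, ``Quantum thermodynamics of
correlated-catalytic state conversion at small scale,'' \emph{Phys. Rev.
Lett.}, vol. 126, 150502, 2021.

\bibitem{fakinos} D. Fakinos, ``The G/G/1 queueing system with a
particular queue discipline,'' \emph{J. R. Stat. Soc. Ser. B}, vol. 43,
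pp. 190--196, 1981.

\bibitem{nunez} R. N\'u\~nez-Queija, ``Note on the GI/GI/1 queue with
LCFS-PR observed at arbitrary times,'' \emph{Probab. Eng. Inf. Sci.},
vol. 15, pp. 179--187, 2001.

\bibitem{hanhoshi} T. S. Han and M. Hoshi, ``Interval algorithm for random
number generation,'' \emph{IEEE Trans. Inf. Theory}, vol. 43,
pp. 599--611, 1997.

\bibitem{gj} R. E. Gomory and E. L. Johnson, ``Some continuous functions
related to corner polyhedra,'' \emph{Math. Program.}, vol. 3, pp. 23--85,
1972.

\end{thebibliography}
\end{document}
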